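\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The density hypothesis for cusp forms via prime sums]{On the density hypothesis for cusp form $L$-functions via Dirichlet polynomials over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Density hypothesis; Holomorphic cusp forms; Large values of Dirichlet polynomials; Partial Euler products; Large sieve}

\begin{abstract}
We give a short proof of the theorem of Chen, Debruyne, and Vindas that the $L$-function of a holomorphic Hecke cusp form $f$ satisfies $N_f(\sigma,T)\ll T^{2(1-\sigma)+\varepsilon}$ for $\sigma\geq 1407/1601$. The proof covers the wider range $\sigma\geq 5/6$. We detect zeros with Dirichlet polynomials supported on primes. Ratios of distinct primes are well spaced, so the large values of such polynomials can be controlled by the Hal\'asz--Montgomery method, the large sieve, and the fourth moment of the Riemann zeta function. Exponent pairs, higher moments, Bourgain's dichotomy, and Heath-Brown's theorem on double zeta sums are not needed.
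\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In many questions about primes, a good bound for the number of zeros off the critical line can take the place of the Riemann hypothesis. The model is Ingham's work \cite{Ingham} on primes in short intervals. Write $N(\sigma,T)$ for the number of zeros $\beta+i\gamma$ of $\zeta(s)$ with $\beta\geq\sigma$ and $|\gamma|\leq T$. The bound one wants in such applications is the \emph{density hypothesis}
\[
N(\sigma,T)\ll T^{2(1-\sigma)+\varepsilon}.
\]
Large value estimates for Dirichlet polynomials gave it for $\sigma\geq 9/10$ (Montgomery \cite{Montgomery1969}), then for $\sigma\geq 5/6$ (Huxley \cite{Huxley}), and, after several further steps, for $\sigma\geq 25/32$ (Bourgain \cite{Bourgain2000}).

We consider the same problem in degree two. Let $f$ be a normalized holomorphic Hecke cusp form of even weight $\kappa$ for $\mathrm{SL}(2,\mathbb{Z})$, with Fourier coefficients $\lambda_f(n)n^{(\kappa-1)/2}$, and let
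\[
L(s,f)=\sum_{n=1}^{\infty}\frac{\lambda_f(n)}{n^{s}}=\prod_p\left(1-\lambda_f(p)p^{-s}+p^{-2s}\right)^{-1},\qquad \Re s>1.
\]
We write $N_f(\sigma,T)$ for the number of its zeros $\rho=\beta+i\gamma$ with $\sigma\leq\beta\leq1$ and $|\gamma|\leq T$, counted with multiplicity.

Ivi\'c \cite{Ivic} proved the density hypothesis for $N_f$ when $\sigma\geq 53/60$. Chen, Debruyne, and Vindas \cite[Thm.~1.1]{CDV} reached $\sigma\geq 1407/1601$. Their proof runs Bourgain's dichotomy \cite{Bourgain2000} with Heath-Brown's theorem on double zeta sums \cite{HB} and with mixed moment bounds for $\zeta$, the latter based on an exponent pair obtained by decoupling \cite{Bourgain2017}. More recently, Cossaboom \cite{Cossaboom} obtained the exponent $\frac52(1-\sigma)$ for all $\sigma\geq1/2$, and Pearce-Crump \cite{PC} obtained exponents below $2(1-\sigma)$ for $63/71<\sigma<1$, both at arbitrary level. Pintz \cite{Pintz} deduced the density hypothesis for $\sigma>3/4$, for a class of Dirichlet series containing $L(s,f)$, from the Lindel\"of hypothesis for $\zeta$, and noted that a recently announced proof of the Riemann hypothesis would supply this assumption. His deduction is short because the assumption removes the terms that make the problem hard (see Remark \ref{remLH}). We make no use of that announcement.

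Our purpose is to prove the theorem of \cite{CDV} with classical tools only. The argument also enlarges the range.

\begin{theorem}\label{main}
For every $\varepsilon>0$, uniformly for $5/6\leq\sigma\leq1$ and $T\geq 2$,
\[
N_f(\sigma,T)\ll_{f,\varepsilon}T^{2(1-\sigma)+\varepsilon}.
\]
\end{theorem}

For comparison, $5/6=0.8333\ldots$ and $1407/1601=0.8788\ldots$. Besides textbook analysis, the proof uses only the following facts.
\begin{itemize}
\item[(A)] The $\lambda_f(n)$ are real and $|\lambda_f(n)|\leq d(n)$, the number of divisors of $n$ \cite[Thm.~8.2]{Deligne}.
\item[(B)] The function $L(s,f)$ is entire, grows at most polynomially in vertical strips, and has $O(\log(|t|+2))$ zeros with $0\leq \beta\leq 1$ and $|\gamma-t|\leq1$ \cite[Chap.~5]{IK}.
\item[(C)] For $T\geq1$, one has $\int_{-T}^{T}|L(1/2+it,f)|^2\dd t\ll T^{1+\varepsilon}$ \cite{Good}.
\item[(D)] For $T\geq 1$, one has $\int_{-T}^{T}|\zeta(1/2+it)|^4\dd t\ll T^{1+\varepsilon}$. For fixed $0<c<1$, one has $\zeta(c+it)\ll_c(1+|t|)^{1/2}$ \cite[\S7.6, \S5.1]{Titchmarsh}.
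\end{itemize}

Let us explain the idea. Zero detection for $L(s,f)$ produces Dirichlet polynomials of length up to about $T$. One of length at most $T^{1/2}$ has a power of length between $T^{2/3}$ and $T$, and there Huxley's classical estimate suffices. The difficulty lies with lengths just above $T^{1/2}$. In \cite{CDV} these polynomials are treated as having arbitrary bounded coefficients. We arrange instead that they are supported on primes, by comparing $L(s,f)$ with a partial Euler product. If $F$ is such a polynomial, of length $N\geq T^{1/2}$, then the nonzero frequencies $\log(p/q)$ of $|F|^2$ are distinct and $N^{-2}$-spaced. The large sieve then does the work of Heath-Brown's theorem, and with a better outcome, so that the fourth moment of $\zeta$ is enough.

The separate devices have earlier sources. Partial Euler products were used to count zeros by Bohr and Landau \cite{BL}, and sums over primes detect zeros in Tur\'an's power sum method, as in \cite{Gallagher}. Taking very high powers of prime sums goes back to Selberg; see \cite[Lemma 3]{Sound}. Section \ref{secHuxley} is the argument of Hal\'asz, Montgomery \cite{MontgomeryBook}, and Huxley \cite{Huxley}, written with integrals. Inserting $|F|^2$ a second time, as we do in \eqref{insert}, is the idea underlying Bourgain's method \cite{Bourgain2000}; see also \cite[Sect.~4]{CDV} and \cite{Kerr}. The spacing of reduced fractions is used in a related way by Guth and Maynard \cite[Sect.~11]{GM}. What appears to be new is the combination of Bourgain's insertion with a reduction to primes.

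Section \ref{secdetect} reduces the problem to the large values of a sum over primes. Section \ref{secHuxley} contains the estimates valid for all Dirichlet polynomials. In Section \ref{secprimes} we treat polynomials over primes and finish the proof.

Throughout, $p$ and $q$ are primes, $\meas$ is Lebesgue measure, $\chi_A$ is the indicator function of $A$, and $\LL=\log T$. The numbers $\varepsilon,\delta>0$ are small and fixed. Implied constants may depend on $f$, $\varepsilon$, and $\delta$, and $T$ is taken large in terms of these.

\section{Zero detection by a partial Euler product}\label{secdetect}

Let $3/4\leq\alpha\leq1$, and put
\[
Q(s)=\sum_{p\leq T}\frac{\lambda_f(p)}{p^{s}},\qquad
\mathcal{B}=\left\{t\in[-T,T]:|Q(\alpha+it)|>\LL^{2/3}\right\}.
\]
For $|\gamma|\leq T/2$, let $I_\gamma=[\gamma-2\LL^2,\gamma+2\LL^2]$, a subinterval of $[-T,T]$.

\subsection{The two classes of zeros}

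\begin{lemma}\label{detect}
Every zero $\rho=\beta+i\gamma$ of $L(s,f)$ with $\alpha+2\delta\leq\beta\leq1$ and $|\gamma|\leq T/2$ satisfies at least one of the inequalities
\[
\mathrm{(I)}\quad \meas(\mathcal{B}\cap I_\gamma)\geq \LL^{-1},\qquad\qquad
\mathrm{(II)}\quad \int_{I_\gamma}\left|L\left(\tfrac12+it,f\right)\right|^2\dd t\geq T^{2\alpha-1}.
\]
\end{lemma}

\begin{proof}
Suppose that both fail. The entire function $Q$ satisfies $|Q(s)|\leq T$ for $\Re s\geq\alpha$. The subharmonic function $\log|Q|$ is therefore majorized in this half-plane by its Poisson integral:
\[
\log|Q(\alpha+x+iy)|\leq\frac1\pi\int_{\mathbb{R}}\frac{x}{x^2+(t-y)^2}\log|Q(\alpha+it)|\dd t,\qquad x>0.
\]
Take $\delta\leq x\leq3$ and $|y-\gamma|\leq\LL^2$. The Poisson kernel has total mass $1$. It gives mass $O(\LL^{-2})$ to $\mathbb{R}\setminus I_\gamma$ and, since (I) fails, mass $O(\LL^{-1})$ to $\mathcal{B}\cap I_\gamma$. We have $\log|Q(\alpha+it)|\leq\LL$ on these two sets, and $\log|Q(\alpha+it)|\leq\frac23\log\LL$ elsewhere. Hence $Q(\alpha+x+iy)\ll\LL^{2/3}$.

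By (A), the roots of $1-\lambda_f(p)z+z^2$ lie on the unit circle. So the product
\[
E(s)=\prod_{p\leq T}\left(1-\lambda_f(p)p^{-s}+p^{-2s}\right)^{-1}
\]
is holomorphic for $\Re s>0$, and $E(s)=\exp(Q(s)+O(1))$ for $\Re s\geq3/4$. It follows that
\begin{equation}\label{Ebound}
T^{-\delta/4}\leq|E(\rho+w)|\leq T^{\delta/4}\qquad\text{for }-\delta\leq\Re w\leq2,\quad|\Im w|\leq\LL^2.
\end{equation}

Set $X=T/\LL^2$. The Dirichlet series of $E(s)$ is obtained from that of $L(s,f)$ by deleting the integers with a prime factor larger than $T$. As $\lambda_f(n)n^{-\rho}\ll1$, Mellin inversion gives
\begin{equation}\label{compare}
\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\bigl(L(\rho+w,f)-E(\rho+w)\bigr)\Gamma(w)X^w\dd w\ll\sum_{n>T}e^{-n/X}\ll T^{-1}.
\end{equation}
We evaluate the two parts of this integral separately. On all the contours used, $\Gamma(w)\ll e^{-|\Im w|}$.

In the part containing $L$, we move the line to $\Re w=1/2-\beta$. There is no residue, because $L(\rho,f)=0$. For $|\Im w|\leq2\LL^2$ we use the Cauchy--Schwarz inequality and the failure of (II); the remaining range is negligible by (B). This part is thus $\ll X^{1/2-\beta}T^{\alpha-1/2}\leq\LL T^{-2\delta}$.

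In the part containing $E$, we replace the segment $|\Im w|\leq\LL^2$ of the line $\Re w=2$ by the other three sides of the rectangle in \eqref{Ebound}. The residue at $w=0$ is $E(\rho)$. The left side of the rectangle contributes $O(T^{\delta/4}X^{-\delta})$. The horizontal sides contribute $O(T^3e^{-\LL^2})$, and so does the rest of the line $\Re w=2$, where $E(\rho+w)\ll1$.

Now \eqref{compare} yields $E(\rho)\ll T^{-\delta/2}$. This contradicts \eqref{Ebound} at $w=0$.
\end{proof}

\subsection{Counting the zeros}

By (B), each $t\in[-T,T]$ belongs to $I_\gamma$ for $O(\LL^3)$ zeros. Summing (I) and (II) over the zeros that satisfy them, and applying (C), we find
\begin{equation}\label{count}
N_f(\alpha+2\delta,T/2)\ll\LL^4\,\meas(\mathcal{B})+T^{2-2\alpha+\varepsilon}.
\end{equation}
It remains to bound $\meas(\mathcal{B})$.

\section{Huxley's estimate}\label{secHuxley}

Let $3/4\leq\theta\leq1$ and $T^{1/2}\leq N\leq T$. We consider a Dirichlet polynomial
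\begin{equation}\label{setup}
F(t)=\sum_{n\leq N}b_nn^{-it},\qquad\sum_{n\leq N}|b_n|^2\leq N,
\end{equation}
and we write
\[
W=\left\{t\in[-T,T]:|F(t)|\geq N^\theta\right\},\qquad U=N^{2\theta-1}.
\]
All estimates below are uniform in $\theta$, $N$, and the coefficients $b_n$.

For real $u$, Mellin inversion and a shift of contour give
\[
H(u):=\sum_{n=1}^\infty e^{-n/N}n^{-iu}=\Gamma(1-iu)N^{1-iu}+Z(u),
\]
where, for any fixed $0<c<1$,
\[
Z(u)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\zeta(w+iu)\Gamma(w)N^w\dd w\ll_cN^c\int_{\mathbb{R}}|\zeta(c+iu+iv)|e^{-|v|}\dd v.
\]
We apply (D), first with $c=\varepsilon/4$, and then with $c=1/2$ and H\"older's inequality. The results are
\begin{equation}\label{Zbounds}
Z(u)\ll T^{\varepsilon/4}(1+|u|)^{1/2},\qquad\int_{-2T}^{2T}|Z(u)|^4\dd u\ll N^2T^{1+\varepsilon}.
\end{equation}
Only the large values of $Z$ will matter, so we define
\[
K(u)=\begin{cases}|Z(u)|&\text{if }|u|\leq2T\text{ and }|Z(u)|\geq U/6,\\0&\text{otherwise.}\end{cases}
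\]
The Hal\'asz--Montgomery inequality takes the following form.

\begin{lemma}\label{halasz}
For every measurable set $A\subseteq W$,
\[
U\,\meas(A)^2\ll N\,\meas(A)+\int_A\int_AK(t-t')\dd t\dd t'.
\]
\end{lemma}

\begin{proof}
Put $\omega(t)=\overline{F(t)}/|F(t)|$ for $t\in A$. Then
\[
N^\theta\meas(A)\leq\int_A|F(t)|\dd t=\sum_{n\leq N}b_n\int_A\omega(t)n^{-it}\dd t.
\]
By the Cauchy--Schwarz inequality and \eqref{setup},
\[
U\,\meas(A)^2\leq e\sum_{n=1}^\infty e^{-n/N}\left|\int_A\omega(t)n^{-it}\dd t\right|^2\leq e\int_A\int_A|H(t-t')|\dd t\dd t'.
\]
For $|u|\leq2T$ we have $|H(u)|\leq N|\Gamma(1-iu)|+U/6+K(u)$. The first term contributes $O(N\meas(A))$. The second is absorbed by the left-hand side, since $e/6<1/2$.
\end{proof}

\begin{lemma}[Huxley]\label{huxley}
We have $\meas(W)\ll N^{2-2\theta}+T^{1+\varepsilon}N^{4-6\theta}$.
\end{lemma}

\begin{proof}
Let $T_0=U^2T^{-\varepsilon}$, so that $T_0\geq1$. The first bound in \eqref{Zbounds} shows that $K(u)=0$ for $|u|\leq T_0$. By Lemma \ref{halasz}, the part of $W$ in any interval of length $T_0$ has measure $O(N/U)$. Hence $\meas(W)\ll(1+T/T_0)N/U$, which is the assertion.
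\end{proof}

\begin{remark}\label{remLH}
The Lindel\"of hypothesis gives $Z(u)\ll N^{1/2}T^\varepsilon$ for $|u|\leq 2T$. For fixed $\theta>3/4$ it thus makes $K$ vanish identically, which is the mechanism behind \cite{Pintz}. In the next section we deal with a nonzero $K$ using only \eqref{Zbounds}.
\end{remark}

\section{Dirichlet polynomials over primes}\label{secprimes}

We keep the notation of Section \ref{secHuxley}, and write $\widehat g(\xi)=\int_{\mathbb{R}}g(t)e^{-it\xi}\dd t$.

\subsection{A lemma on ratios of primes}

The next lemma is a case of the large sieve inequality. We include Gallagher's proof (cf. \cite[Chap.~1]{MontgomeryBook}).

\begin{lemma}\label{sieve}
If $g\in L^2(\mathbb{R})$ vanishes outside $[-2T,2T]$, then
\[
\sum_{\substack{p,q\leq N\\p\neq q}}\left|\widehat g\left(\log\frac pq\right)\right|^2\ll N^2\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
If $(p,q)$ and $(p',q')$ are different pairs in the sum, then $pq'$ and $p'q$ are different positive integers not exceeding $N^2$. Hence $|\log(p/q)-\log(p'/q')|\geq N^{-2}$, and the open intervals $J$ of length $N^{-2}$ centered at the points $\xi=\log(p/q)$ are disjoint. For each of them,
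\[
|\widehat g(\xi)|^2\leq N^2\int_J|\widehat g|^2+2\int_J|\widehat g\,\widehat g\,'|.
\]
We sum over $J$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the total is $\ll(N^2+T)\|g\|_2^2$. Finally, $T\leq N^2$.
\end{proof}

\subsection{Large value estimates}

The following bound is the main step of the proof.

\begin{lemma}\label{primeLV}
Suppose that $F(t)=\sum_{p\leq N}b_pp^{-it}$ with $|b_p|\leq1$ and $T^{1/2}\leq N\leq T$. Then
\[
\meas(W)\ll\left(N^{2-2\theta}+TN^{7-10\theta}+T^{1/3}N^{10/3-4\theta}\right)T^\varepsilon.
\]
\end{lemma}

\begin{proof}
Write $R=\meas(W)$. Since $\chi_W\leq|F|^2/(NU)$ on $\mathbb{R}$ and $K\geq0$,
\begin{equation}\label{insert}
\begin{split}
\int_W\int_WK(t-t')\dd t\dd t'&\leq\frac1{NU}\int_W\int_{\mathbb{R}}K(u)|F(t'+u)|^2\dd u\dd t'\\
&=\frac1{NU}\sum_{p,q\leq N}b_p\overline{b_q}\,\widehat{\chi_W}\left(\log\frac pq\right)\widehat K\left(\log\frac pq\right).
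\end{split}
\end{equation}
The terms with $p=q$ contribute at most $NR\|K\|_1$ to the last sum. By the Cauchy--Schwarz inequality and Lemma \ref{sieve}, applied to $\chi_W$ and to $K$, the other terms contribute $O(N^2R^{1/2}\|K\|_2)$.

Wherever $K$ is nonzero we have $K=|Z|\geq U/6$. The fourth moment bound in \eqref{Zbounds} therefore gives
\[
\|K\|_1\ll N^2T^{1+\varepsilon}U^{-3},\qquad\|K\|_2^2\ll N^2T^{1+\varepsilon}U^{-2}.
\]
Lemma \ref{halasz} with $A=W$ now reads
\[
UR^2\ll\left(NR+RTN^2U^{-4}+R^{1/2}T^{1/2}N^2U^{-2}\right)T^\varepsilon.
\]
Comparing the left-hand side with the largest term on the right, we obtain
\[
R\ll\left(NU^{-1}+TN^2U^{-5}+T^{1/3}N^{4/3}U^{-2}\right)T^\varepsilon,
\]
and we substitute $U=N^{2\theta-1}$.
\end{proof}

Shorter polynomials are handled by taking powers. The exponent may be as large as a multiple of $\LL$, and the factor $\sqrt{2\LL}$ below pays for the resulting factorial.

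\begin{lemma}\label{alllengths}
Let $3/4\leq\theta\leq1$, $2\leq P\leq T$, and $D(t)=\sum_{p\leq P}a_pp^{-it}$ with $|a_p|\leq1$. Then
\[
\meas\left\{t\in[-T,T]:|D(t)|\geq P^\theta\sqrt{2\LL}\right\}\ll\left(T^{2-2\theta}+T^{9/2-5\theta}\right)T^\varepsilon.
\]
\end{lemma}

\begin{proof}
The number $\frac{11}3-4\theta=\frac13(2-2\theta)+\frac23(\frac92-5\theta)$ lies between the two exponents in the statement, so a term $T^{11/3-4\theta}$ is acceptable.

If $P>T^{1/2}$, we apply Lemma \ref{primeLV} with $F=D$ and $N=P$. Its first two terms are at most $T^{2-2\theta}$ and $T^{9/2-5\theta}$, respectively. The third is monotone in $N$, and equals $T^{2-2\theta}$ at $N=T^{1/2}$ and $T^{11/3-4\theta}$ at $N=T$.

If $P\leq T^{1/2}$, let $k$ be the integer with $P^k\leq T<P^{k+1}$, and put $N=P^k$. Then $2\leq k\leq2\LL$ and $T^{2/3}\leq N\leq T$. Write $D(t)^k=\sum_{n\leq N}c_nn^{-it}$. An integer is an ordered product of $k$ primes in at most $k!$ ways, so $|c_n|\leq k!\leq k^k$. Also $\sum|c_n|\leq P^k$, and hence $\sum|c_n|^2\leq k^kN$. Thus $F=k^{-k/2}D^k$ satisfies \eqref{setup}, and $|F(t)|\geq N^\theta$ whenever $|D(t)|\geq P^\theta\sqrt{2\LL}$. By Lemma \ref{huxley}, whose implied constant does not involve $k$, the measure in question is
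\[
\ll N^{2-2\theta}+T^{1+\varepsilon}N^{4-6\theta}\leq T^{2-2\theta}+T^{11/3-4\theta+\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $5/6\leq\sigma\leq1$ and $0<\delta\leq1/36$. We choose $\alpha=\sigma-2\delta$ and $\theta=\sigma-3\delta$, which both lie in $[3/4,1]$. Let $P$ run through the $O(\LL)$ numbers $T,T/2,T/4,\ldots$ that are at least $2$. Then
\[
Q(\alpha+it)=4\sum_PP^{-\alpha}D_P(t),\qquad D_P(t)=\sum_{P/2<p\leq P}\frac{\lambda_f(p)}4\left(\frac Pp\right)^\alpha p^{-it}.
\]
By (A), the coefficients of each $D_P$ have modulus at most $1$.

If $|D_P(t)|<P^\theta\sqrt{2\LL}$ for every $P$, then
\[
|Q(\alpha+it)|\leq4\sqrt{2\LL}\sum_PP^{-\delta}\ll\LL^{1/2},
\]
so $t\notin\mathcal{B}$, as $T$ is large. Therefore $\mathcal{B}$ is covered by $O(\LL)$ sets of the kind estimated in Lemma \ref{alllengths}. The condition $\sigma\geq5/6$ says exactly that $9/2-5\sigma\leq2-2\sigma$. Consequently,
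\[
\meas(\mathcal{B})\ll\LL\left(T^{2-2\theta}+T^{9/2-5\theta}\right)T^\varepsilon\ll\LL\,T^{2-2\sigma+15\delta+\varepsilon}.
\]
Inserting this in \eqref{count}, we get
\[
N_f(\sigma,T/2)\ll T^{2(1-\sigma)+15\delta+2\varepsilon},
\]
with an implied constant independent of $\sigma$. Since $\delta$ and $\varepsilon$ can be taken arbitrarily small, the theorem follows on replacing $T$ by $2T$. \qed

\end{document}
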